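\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Low}{\mathcal{L}}
\newcommand{\Bas}{\mathcal{U}}
\newcommand{\metr}{\mathscr{M}_\lambda}
\newcommand{\Fin}{\mathrm{Fin}_\lambda}
\newcommand{\Finhat}{\widehat{\mathrm{Fin}}_\lambda}
\newcommand{\pre}[2]{{}^{#1}{#2}}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\Del}[1]{\boldsymbol{\Delta}^0_{#1}}
\newcommand{\llim}[1]{#1\text{-}\mathrm{lim}\,}
\newcommand{\hlim}[2]{#1\text{-}\widehat{\mathrm{lim}}{}^{#2}\,}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cl}{cl}

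\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The generalized Lebesgue--Hausdorff--Banach theorems]
{A short proof of the generalized Lebesgue--Hausdorff--Banach theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an uncountable cardinal $\lambda$ with $2^{<\lambda}=\lambda$.
Motto Ros and Pitton proved that, for suitable spaces of weight at most
$\lambda$:
\begin{enumerate}
\item limits along directed sets of size at most $\lambda$ generate the
$\lambda^+$-Borel functions from the continuous ones;
\item the $\lambda$-Baire class $\xi$ consists exactly of the
$\lambda^+$-$\Sig{\xi+1}$-measurable functions.
\end{enumerate}
We derive both results, for regular and singular $\lambda$, from one explicit
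approximation formula, with no separation theorem and no change of topology.
The formula also shows that a single limit along the finite subsets of
$\lambda$ suffices at every level, which answers two of their questions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The complexity of a Borel function can be measured by the Borel classes of the
preimages of open sets, or by the number of pointwise limits needed to reach it
from the continuous functions. By the work of Lebesgue, Hausdorff, and Banach,
the two measures agree: a function from a zero-dimensional separable metrizable
space to a separable metrizable space has Baire class $\xi$ exactly when it is
$\Sig{\xi+1}$-measurable \cite[Theorems 24.3 and 24.10]{Kech}.

In generalized descriptive set theory the role of $\omega$ is taken by an
uncountable cardinal $\lambda$ with $2^{<\lambda}=\lambda$. Put
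$\mu=\cof(\lambda)$, and let $\metr$ be the class of $\mu$-metrizable spaces of
weight at most $\lambda$. Let $\D_\lambda$ be the class of directed sets of size
at most $\lambda$. Among them are the regular cardinals $\kappa\leq\lambda$ and
the set $\Fin$ of finite subsets of $\lambda$, ordered by inclusion; together
these form the class $\D_0$. We write $\M_\xi(X,Y)$ for the set of
$\lambda^+$-$\Sig{\xi}$-measurable functions from $X$ to $Y$.

Motto Ros and Pitton~\cite{MRP} introduced two versions $\B_\xi(X,Y)$ and
$\widehat\B_\xi(X,Y)$ of the Baire hierarchy in this setting
(Definition~\ref{def:baire}), and obtained the following results.%
\footnote{An earlier, game-theoretic approach for regular $\lambda$ is due to
Nobrega~\cite{Nob}; see \cite[Section 8]{MRP} for why it breaks down at level
$\omega$. The generalized Baire hierarchy is also a subject of Pitton's
thesis~\cite{Pit}. Our comparisons and numbered references are to the arXiv text
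of~\cite{MRP}.}

\begin{theorem}[{\cite[Theorem 4.5]{MRP}}]\label{thm:closure}
Let $X,Y\in\metr$, with $\dim(X)=0$ in case $\mu=\omega$. Closing the set of
continuous functions from $X$ to $Y$ under $\D_0$-limits, or under
$\D_\lambda$-limits, yields exactly the $\lambda^+$-Borel measurable functions.
\end{theorem}

\begin{theorem}[{\cite[Theorems 6.14 and 6.16]{MRP}}]\label{thm:levels}
Let $X,Y\in\metr$, with $\dim(X)=0$ in case $\mu=\omega$, and with $Y$
spherically complete in case $\lambda$ is regular. For all $\xi<\lambda^+$,
\[
\B_\xi(X,Y)=\widehat\B_\xi(X,Y)=\M_{\xi+1}(X,Y).
\]
\end{theorem}

When $\mu=\omega$, the second theorem is proved in~\cite{MRP} under the further
hypothesis $\dim(Y)=0$, which we will not need.

The proof in~\cite{MRP}, the only one we know of, has two branches. To produce
$\Fin$-limits, it establishes uniformization, reduction, and separation theorems
for the Borel classes, and uses them to refine finite partitions of $X$
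recursively along the tree of $Y$. At limit levels a second approximation is then
composed with the first. To produce $\lambda$-limits, it treats Baire class $1$
by a different construction, and reaches the higher levels through a transfinite
change of topology on $X$. Theorem~\ref{thm:closure} needs in addition a change
of topology on $Y$ when $\mu=\omega$.

We replace all these steps by Proposition~\ref{prop:main}, which writes down the
approximating functions directly, by the same formula at all levels and for both
kinds of limit. It gives the next theorem, from which the previous two follow in
a few lines. For $\xi\geq1$, let
\[
\Low_\xi(X,Y)=\bigcup_{\eta<\xi}\M_{\eta+1}(X,Y).
\]

\begin{theorem}\label{thm:onelimit}
Let $X,Y\in\metr$, with $\dim(X)=0$ in case $\mu=\omega$, and let
$1\leq\xi<\lambda^+$.
\begin{enumerate}
\item\label{one:fin} $\M_{\xi+1}(X,Y)=\llim{\Fin}\Low_\xi(X,Y)$.
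\item\label{one:seq} If $\lambda$ is regular, $Y$ is spherically complete, and
$\xi$ is a successor or has cofinality $\lambda$, then also
$\M_{\xi+1}(X,Y)=\llim{\lambda}\Low_\xi(X,Y)$.
\end{enumerate}
\end{theorem}

Part~\ref{one:seq} is \cite[Theorem 6.3]{MRP}. Part~\ref{one:fin} follows from
\cite[Proposition 4.3]{MRP} when $\xi$ is a successor and $Y$ embeds into the
generalized Baire space. For limit $\xi$ it was posed as
\cite[Question 8.3]{MRP}.

The idea is as follows. We list statements of the form ``if $x\in P_i$, then
$f(x)\in U_i$'', where $P_i$ is a $\Pii{\xi}$-set and $U_i$ is basic open. A
false premise $x\in P_i$ can be refuted by testing membership in one simpler set.
An approximation to $f(x)$ runs a few tests, discards the refuted statements, and
obeys the remaining ones, in order, for as long as they are consistent. The new
point is to index the approximations by small sets of \emph{sequences of tests}.
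Given $x$ and $i$, a single sequence refutes all false premises before the
$i$-th, and there are only $\lambda$ sequences to choose from.

Several ingredients are borrowed. Splitting preimages of basic open sets into
$\Pii{\xi}$-pieces is also the first step of \cite[Proposition 4.3]{MRP}. Giving
priority to the earliest unrefuted candidate is the device of
\cite[Proposition 5.6]{MRP}, and is familiar from Gold's identification by
enumeration~\cite{Gold}. Counting sequences of witnesses is the method behind
Lemma~\ref{lem:decomposition}, which comes from \cite{DMR} and
\cite[Lemma 3.5]{MRP}. Our other two lemmas are routine and also known. We prove
all three, so that the only result quoted without proof is the standard
representation of the spaces involved (Theorem~\ref{thm:spaces}).

\section{Preliminaries}

We work in $\mathsf{ZFC}$, with $\lambda$ and $\mu$ as above. Regular cardinals
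are infinite. Spaces are nonempty, regular, and Hausdorff, and $\dim$ is the
covering dimension.

\subsection{Sequences and spaces}

The length of a sequence $s$ is $\lh(s)$. The set $[I]^{<\theta}$ of subsets of
$I$ of size less than $\theta$ is ordered by inclusion, so
$\Fin=[\lambda]^{<\omega}$. We have
\begin{equation}\label{eq:count}
|\pre{<\lambda}{\kappa}|=\lambda
\qquad\text{for every regular }\kappa\leq\lambda.
\end{equation}
Indeed, each $s\in\pre{<\lambda}{\kappa}$ belongs to $\pre{\alpha}{\gamma}$ for
some $\alpha,\gamma<\lambda$ (by regularity, if $\kappa=\lambda$), and
$|\pre{\alpha}{\gamma}|\leq2^{|\alpha\times\gamma|}\leq\lambda$.

The generalized Baire space $\pre{\mu}{\lambda}$ has as a basis the sets
$N_t=\{x\mid t\subseteq x\}$, for $t\in\pre{<\mu}{\lambda}$. A tree
$T\subseteq\pre{<\lambda}{\lambda}$ is \textbf{superclosed} if it is closed under
unions of chains of size less than $\lambda$, and each of its nodes extends to an
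element of its body $[T]\subseteq\pre{\lambda}{\lambda}$.

A space is \textbf{$\mu$-metrizable} if its topology comes from a metric with
values in a totally ordered abelian group whose positive cone has coinitiality
$\mu$; for $\mu=\omega$ the group is $\mathbb{R}$. It is \textbf{spherically
complete} if the metric can be chosen so that all decreasing sequences of closed
balls have nonempty intersection.

\begin{theorem}[{\cite{Sik,AMRS,Ago}; for $\mu=\omega$ see \cite[Section 7.3]{Eng}}]
\label{thm:spaces}
Let $Z\in\metr$. If $\mu>\omega$ or $\dim(Z)=0$, then $Z$ embeds into
$\pre{\mu}{\lambda}$. If $\lambda$ is regular and $Z$ is spherically complete,
then $Z$ is homeomorphic to the body of a superclosed tree.
\end{theorem}

From now on we fix $X,Y\in\metr$, with $\dim(X)=0$ in case $\mu=\omega$. We may
thus assume $X\subseteq\pre{\mu}{\lambda}$. The two spaces are omitted from the
notation.

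\subsection{Borel sets and measurable functions}

We drop the prefix $\lambda^+$ from the names of the Borel classes of $X$. Thus
$\Sig1$ is the topology, $\Pii\xi$ consists of the complements of $\Sig\xi$-sets,
and $\Del\xi=\Sig\xi\cap\Pii\xi$. For $\xi>1$, the $\Sig\xi$-sets are the unions
of $\lambda$ sets from $\bigcup_{1\leq\eta<\xi}\Pii\eta$.

Since $X$ is regular and of weight at most $\lambda$, we have
$\Sig1\subseteq\Sig2$, and hence $\Sig\eta\cup\Pii\eta\subseteq\Del\xi$ for
$\eta<\xi$. It follows that $\Sig\xi$ is closed under finite intersections as
well as unions of size $\lambda$. The \textbf{$\lambda^+$-Borel} sets are the
members of $\bigcup_{1\leq\xi<\lambda^+}\Sig\xi$.

A function $f\colon X\to Y$ is in $\M_\xi$ if preimages of open sets are in
$\Sig\xi$, and is \textbf{$\lambda^+$-Borel measurable} if they are
$\lambda^+$-Borel. As $Y$ has weight at most $\lambda$ and $\lambda^+$ is
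regular, the latter means that $f\in\M_\xi$ for some $\xi<\lambda^+$.

\subsection{Limits and Baire classes}

For a directed set $D$ and a set $\F$ of functions from $X$ to $Y$, let
$\llim{D}\F$ be the set of pointwise limits of nets $(f_d)_{d\in D}$ in $\F$.
Following~\cite{MRP}, put $f\in\hlim{D}{\xi}\F$ if there are such a net and an
increasing covering $(X_d)_{d\in D}$ of $X$ by $\Sig\xi$-sets for which $f_e$
agrees with $f$ on $X_d$ whenever $e\geq d$. Constant nets, with $X_d=X$, show
that
\begin{equation}\label{eq:constant}
\F\subseteq\hlim{D}{\xi}\F.
\end{equation}
When a class of directed sets stands in place of $D$, we take the union over its
members.

\begin{definition}[{\cite[Definitions 6.12, 6.13, and 6.15]{MRP}}]\label{def:baire}
Let $\B_0=\widehat\B_0=\M_1$. For $1\leq\xi<\lambda^+$, write
$\B_{<\xi}=\bigcup_{\eta<\xi}\B_\eta$, and likewise for $\widehat\B$. The
\textbf{$\lambda$-Baire class $\xi$} is
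\[
\B_\xi=
\begin{cases}
\llim{\Fin}\bigl(\hlim{\cof(\xi)}{\xi}\B_{<\xi}\bigr)
 &\text{if $\xi$ is a limit and $\cof(\xi)<\lambda$,}\\
\llim{\Fin}\B_{<\xi}
 &\text{if $\xi$ is a successor and $\lambda$ is singular,}\\
\llim{\lambda}\B_{<\xi}&\text{otherwise.}
\end{cases}
\]
Its uniform variant is
$\widehat\B_\xi=\llim{\D_\lambda}\bigl(\hlim{\D_\lambda}{\xi}\widehat\B_{<\xi}\bigr)$.
\end{definition}

The last of the three cases occurs exactly when $\lambda$ is regular and $\xi$ is
a successor or has cofinality $\lambda$. The easy half of each theorem is the
usual computation of preimages (compare \cite[Theorem 4.5 and Lemma 6.10]{MRP}).

\begin{lemma}\label{lem:upper}
Let $D\in\D_\lambda$ and $1\leq\xi<\lambda^+$. Then
$\llim{D}\M_\xi\subseteq\M_{\xi+1}$ and $\hlim{D}{\xi}\M_\xi\subseteq\M_\xi$.
\end{lemma}

\begin{proof}
Let $U\subseteq Y$ be open. Fix a basis of $Y$ of size at most $\lambda$, and let
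$V$ range over its members with $\cl(V)\subseteq U$. For the two kinds of limit
we have, respectively,
\[
f^{-1}(U)=\bigcup_V\bigcup_{d\in D}\bigcap_{e\geq d}f_e^{-1}(\cl(V))
\qquad\text{and}\qquad
f^{-1}(U)=\bigcup_{d\in D}\bigl(X_d\cap f_d^{-1}(U)\bigr).
\]
The first set is in $\Sig{\xi+1}$ and the second is in $\Sig\xi$.
\end{proof}

\section{Two properties of the Borel hierarchy}

For $1\leq\xi<\lambda^+$, let $\A_\xi=\bigcup_{\eta<\xi}\Del{\eta+1}$. These sets
will be our tests. Note that $\A_\xi\subseteq\Del\xi$, with equality when $\xi$
is a successor. Both lemmas below rest on the distributive law; see~\cite{ACMRP}
for a systematic study of such closure properties. The first has content only for
singular $\lambda$, since otherwise $\kappa=\lambda$ works at once.

\begin{lemma}\label{lem:decomposition}
For each $1\leq\xi<\lambda^+$ there is a regular $\kappa\leq\lambda$ such that
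every $\Pii\xi$-set is an intersection of $\kappa$ sets from $\A_\xi$.
\end{lemma}

\begin{proof}
We show by induction the equivalent statement that every $B\in\Sig\xi$ is a union
of $\kappa$ sets from $\A_\xi$, where $\kappa=\mu$ if $\xi$ is a successor and
$\kappa=\cof(\xi)$ otherwise. If $\xi=1$, use the clopen sets
$\{x\in X\mid N_{x\restriction\alpha}\cap X\subseteq B\}$, for $\alpha<\mu$.

For $\xi>1$, write $B=\bigcup_{i<\lambda}P_i$ with
$P_i\in\bigcup_{1\leq\eta<\xi}\Pii\eta$. If $\xi$ is a limit, use the sets
$\bigcup\{P_i\mid P_i\in\Pii\eta\}\in\Sig{\eta+1}\subseteq\A_\xi$, with $\eta$
ranging over a cofinal subset of $\xi$ of size $\cof(\xi)$.

If $\xi=\eta+1$, use the sets $\bigcup_{i<\alpha}P_i\in\Sig\xi$, with $\alpha$
ranging over a cofinal subset of $\lambda$ of size $\mu$. To see that they are in
$\Pii\xi$, write $P_i=\bigcap_{k<\kappa'}A_{i,k}$ by the inductive hypothesis,
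with $A_{i,k}\in\Del\eta$ and $\kappa'\leq\lambda$ regular. Then
\[
\bigcup_{i<\alpha}P_i=\bigcap_{s\in\pre{\alpha}{\kappa'}}\ \bigcup_{i<\alpha}A_{i,s(i)},
\]
which by~\eqref{eq:count} is an intersection of at most $\lambda$ sets from
$\Sig\eta$.
\end{proof}

A family $\mathcal C$ of subsets of $X$ partitions $X$ into \textbf{atoms}, two
points lying in the same atom if they belong to the same members of $\mathcal C$.
A function on $X$ is \textbf{determined by $\mathcal C$} if it is constant on
each atom.

\begin{lemma}\label{lem:determined}
Let $g\colon X\to Y$ be determined by $\mathcal C\subseteq\A_\xi$. Then
$g\in\Low_\xi$ in each of the following cases:
\begin{enumerate}
\item\label{det:fin} $\mathcal C$ is finite;
\item\label{det:seq} $|\mathcal C|<\lambda$, $\lambda$ is regular, and $\xi$ is a
successor or has cofinality $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\mathcal C\subseteq\Del{\eta+1}$ for a single $\eta<\xi$. Every
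preimage under $g$ is a union of at most $2^{|\mathcal C|}\leq\lambda$ atoms, so
it suffices to see that atoms are in $\Sig{\eta+1}$. Each of them is an
intersection of $|\mathcal C|$ sets from $\Sig{\eta+1}$, which settles
case~\ref{det:fin}. For regular $\lambda$, the class $\Sig{\eta+1}$ is closed
under intersections of any length $\alpha<\lambda$. If $\eta=0$, this holds
because $X\subseteq\pre{\lambda}{\lambda}$. If $\eta>0$, it follows
from~\eqref{eq:count} and the identity
\[
\bigcap_{i<\alpha}\bigcup_{k<\lambda}P_{i,k}
=\bigcup_{s\in\pre{\alpha}{\lambda}}\ \bigcap_{i<\alpha}P_{i,s(i)},
\]
applied to sets $P_{i,k}\in\Pii\eta$.
\end{proof}

\section{The approximation formula}

Call a basis of $Y$ \textbf{$\theta$-complete} if each of its subfamilies of size
less than $\theta$ with the finite intersection property has nonempty
intersection. Every basis is $\omega$-complete.

\begin{proposition}\label{prop:main}
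Let $\theta,\kappa\leq\lambda$ be regular, let $\Bas$ be a $\theta$-complete
basis of $Y$ of size at most $\lambda$, and let $\A$ be a family of subsets of
$X$. Suppose that $f\colon X\to Y$ is such that each $f^{-1}(U)$, for $U\in\Bas$,
is a union of $\lambda$ sets, each of which is an intersection of $\kappa$
members of $\A$. Then $f$ is a $[\lambda]^{<\theta}$-limit of functions, each
determined by fewer than $\theta$ members of $\A$.
\end{proposition}

\begin{proof}
By hypothesis there is a list $(P_i,U_i)_{i<\lambda}$, with $U_i\in\Bas$, such
that
\[
f^{-1}(U)=\bigcup\{P_i\mid U_i=U\}\ \text{ for }U\in\Bas,
\qquad
P_i=\bigcap_{k<\kappa}A_{i,k}\ \text{ with }A_{i,k}\in\A.
\]
For each $S\in[\lambda]^{<\theta}$, choose $y_S\in Y$ so that for all $i\in S$
\begin{equation}\label{eq:choice}
\bigcap\{U_j\mid j\in S,\ j\leq i\}\neq\emptyset
\quad\Longrightarrow\quad y_S\in U_i.
\end{equation}
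This is possible by $\theta$-completeness: the sets $U_i$ for which the left-hand
side holds have the finite intersection property, as one sees by considering the
largest of finitely many such indices.

By~\eqref{eq:count}, the directed set $D=[\pre{<\lambda}{\kappa}]^{<\theta}$ is
isomorphic to $[\lambda]^{<\theta}$. For $d\in D$, let
$I_d=\{\lh(s)\mid s\in d\}$ and define $f_d(x)=y_{S_d(x)}$, where
\[
S_d(x)=\{j\in I_d\mid x\in A_{j,s(j)}\text{ for all }s\in d\text{ with }\lh(s)>j\}.
\]
The function $f_d$ is determined by the sets $A_{j,s(j)}$ occurring here, and
there are at most $|d|^2<\theta$ of them.

To prove that $f=\lim_{d\in D}f_d$, fix $x\in X$ and $U\in\Bas$ with $f(x)\in U$.
Take $i<\lambda$ with $x\in P_i$ and $U_i=U$. Choose $s\in\pre{i}{\kappa}$ such
that $x\notin A_{j,s(j)}$ for every $j<i$ with $x\notin P_j$. We claim that
$f_d(x)\in U$ for all $d\supseteq\{s\}$.

Indeed, $i\in S_d(x)$, because $i=\lh(s)$ and $x\in P_i$. Moreover, if
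$j\in S_d(x)$ and $j<i$, then $x\in A_{j,s(j)}$, so $x\in P_j$ by the choice of
$s$. Hence $f(x)\in U_j$ for all $j\in S_d(x)$ with $j\leq i$, and
\eqref{eq:choice} gives $f_d(x)\in U_i=U$.
\end{proof}

\section{Generalized Borel functions, level by level}

We can now prove the three theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:onelimit}]
Since $\Low_\xi\subseteq\M_\xi$, both inclusions from right to left follow from
Lemma~\ref{lem:upper}. Conversely, let $f\in\M_{\xi+1}$. Preimages of open sets
are unions of $\lambda$ sets from $\Pii\xi$. So, by
Lemma~\ref{lem:decomposition}, $f$ satisfies the hypothesis of
Proposition~\ref{prop:main} with $\A=\A_\xi$ and some regular
$\kappa\leq\lambda$.

\ref{one:fin} Apply the proposition with $\theta=\omega$ and any basis of size at
most $\lambda$. The approximating functions are in $\Low_\xi$ by
Lemma~\ref{lem:determined}\ref{det:fin}.

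\ref{one:seq} By Theorem~\ref{thm:spaces} we may assume that $Y=[T]$ with $T$
superclosed. The basis $\{N_t\cap Y\mid t\in T\}$ has size at most $\lambda$
by~\eqref{eq:count}. It is $\lambda$-complete: fewer than $\lambda$ of its
members that meet pairwise come from a chain in $T$, and the union of this chain
lies in $T$ and extends to a point of $Y$. The proposition, with
$\theta=\lambda$, gives a net indexed by $[\lambda]^{<\lambda}$ converging to
$f$, whose terms are in $\Low_\xi$ by Lemma~\ref{lem:determined}\ref{det:seq}.
Since $\lambda$ is regular, the ordinals $\alpha<\lambda$ form a cofinal chain in
$[\lambda]^{<\lambda}$. Restricting the net to this chain gives the required
$\lambda$-sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
We use induction on $\xi$, the case $\xi=0$ being the definition. For $\xi\geq1$
the inductive hypothesis gives $\B_{<\xi}=\widehat\B_{<\xi}=\Low_\xi$. Then
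\[
\M_{\xi+1}\subseteq\B_\xi\subseteq\widehat\B_\xi\subseteq\M_{\xi+1}.
\]
The first inclusion holds by Theorem~\ref{thm:onelimit} and~\eqref{eq:constant},
the second by Definition~\ref{def:baire} and~\eqref{eq:constant}, and the third
by Lemma~\ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
By Theorem~\ref{thm:onelimit}\ref{one:fin} and induction on $\xi$, the closure of
$\M_1$ under $\Fin$-limits includes every $\M_{\xi+1}$, and hence all
$\lambda^+$-Borel measurable functions. On the other hand, any $\lambda$ such
functions lie in a common $\M_\xi$, so by Lemma~\ref{lem:upper} the
$\lambda^+$-Borel measurable functions are closed under $\D_\lambda$-limits. As
$\Fin\in\D_0\subseteq\D_\lambda$, both assertions follow.
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:onelimit}\ref{one:fin} allows one to simplify the definition of
the $\lambda$-Baire classes as well. Start from the continuous functions, and let
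class $\xi$ consist of the $\Fin$-limits of functions of lower class. This is the
classical definition with $\Fin$ in place of $\omega$. By induction it yields
$\M_{\xi+1}$ at every level, for regular and singular $\lambda$ and for every
$Y\in\metr$. In particular, both parts of \cite[Question 8.3]{MRP} have a
positive answer.

Motto Ros and Pitton also consider the directed set $\Finhat$ of finitely
supported $d\in\pre{\lambda}{\lambda}$ with $d(i)<2+i$ for all $i$, ordered
pointwise. It has size $\lambda$, and sending $d$ to its support is an
order-preserving surjection onto $\Fin$. As they observe, every $\Fin$-limit is
therefore a $\Finhat$-limit. Theorem~\ref{thm:onelimit}\ref{one:fin} and
Lemma~\ref{lem:upper} now give
\[
\M_{\xi+1}=\llim{\Finhat}\Low_\xi\qquad\text{for all }1\leq\xi<\lambda^+.
\]
This recovers \cite[Theorem 4.8]{MRP} and answers \cite[Question 8.4]{MRP}.

Both answers are under the standing assumption that $\dim(X)=0$ when
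$\mu=\omega$. Some such assumption is needed to generate the Borel functions from
the continuous ones, since for $X=\mathbb{R}$ and $Y=\{0,1\}$ all iterated limits
of continuous functions are constant.

\end{document}
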